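\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A sharp quantitative Poincar\'e-Wirtinger inequality]{A sharp quantitative Poincar\'e-Wirtinger inequality in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be any convex domain of $\R^N$ and let $\mu_1(\Omega)$ be the first positive Neumann eigenvalue of the Hermite operator in $\Omega$. We prove that $\mu_1(\Omega)\ge 1+\frac{2}{\pi N+2}\,\alpha(\Omega)^2$, where $\alpha(\Omega)$ is the distance, in relative Gaussian measure, between $\Omega$ and the family of cylinders. The exponent and the order of dependence on $N$ are both optimal, and the best constant as $\alpha(\Omega)\to0$ is exactly $\frac{\pi}{2(N-1)}$. The estimate comes from a Poincar\'e-Wirtinger inequality with an explicit, dimension-free boundary remainder.
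\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a convex domain, that is, a nonempty open convex set, and let
\[
d\gamma_N=\phi_N\,dx,\qquad \phi_N(x)=(2\pi)^{-N/2}e^{-|x|^2/2}.
\]
We are interested in the eigenvalues $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\dots$ of the Neumann problem for the Hermite operator,
\begin{equation}\label{problem}
\begin{cases}
-\Delta u+x\cdot Du=\mu u&\text{in }\Omega,\\
Du\cdot\nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. We write $\E$ and $\Var$ for mean and variance with respect to the probability measure $\gamma_N/\gamma_N(\Omega)$ on $\Omega$, and $H^1(\Omega,d\gamma_N)$ for the space of functions which lie in $L^2(\Omega,d\gamma_N)$ together with their weak gradient. Then
\begin{equation}\label{minmax}
\mu_j(\Omega)=\inf\Big\{\max_{f\in U\setminus\{0\}}\frac{\E|Df|^2}{\E f^2}:\ U\subset H^1(\Omega,d\gamma_N),\ \dim U=j+1\Big\}.
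\end{equation}

Brandolini, Chiacchio, Henrot and Trombetti \cite{BCHT}, starting from the result of \cite{AN} on bounded domains, proved that
\begin{equation}\label{old}
\mu_1(\Omega)\ge1,\qquad\text{that is,}\qquad \Var f\le\E|Df|^2\quad\forall f\in H^1(\Omega,d\gamma_N),
\end{equation}
for convex $C^2$ domains with a uniform interior sphere condition, and that strips give equality. By the Brascamp-Lieb inequality \cite{BL}, \eqref{old} holds in every convex domain. Equality is now known to characterize cylinders: see \cite{BCKT} for planar domains contained in a strip and \cite{BJ,L} for the general case.

The aim of this paper is to find out how much larger than $1$ the eigenvalue must be when $\Omega$ is not a cylinder. We use two geometric quantities. For $1\le k\le N$, call $k$-cylinder a set $E+\omega$, where $E$ is a $k$-dimensional subspace and $\omega\subset E^\perp$ is convex, possibly empty. The first quantity is the asymmetry
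\[
\alpha_k(\Omega)=\inf\Big\{\frac{\gamma_N(\Omega\triangle C)}{\gamma_N(\Omega)}:\ C\text{ is a $k$-cylinder}\Big\}\in[0,1],\qquad \alpha(\Omega)=\alpha_1(\Omega).
\]
To define the second one, let $b=\E x\in\Omega$ be the Gaussian barycenter and set, on $\partial\Omega$,
\[
h=(x-b)\cdot\nu>0,\qquad d\sigma=\frac{\phi_N}{\gamma_N(\Omega)}\,d\Hm^{N-1}.
\]
We denote by $0\le\kappa_1(\Omega)\le\dots\le\kappa_N(\Omega)$ the eigenvalues of the matrix
\begin{equation}\label{A}
A=A(\Omega)=\int_{\partial\Omega}\frac{\nu\otimes\nu}{h}\,d\sigma .
\end{equation}
Our result reads as follows.

\begin{theorem}\label{main}
For every convex domain $\Omega\subset\R^N$ we have
\begin{equation}\label{kappa}
\mu_1(\Omega)\big(\mu_1(\Omega)-1\big)\ge\kappa_1(\Omega)
\end{equation}
and
\begin{equation}\label{stab}
\mu_1(\Omega)\ge1+\frac{2}{\pi N+2}\,\alpha(\Omega)^2 .
\end{equation}
More generally,
\begin{equation}\label{stabk}
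\sum_{j=1}^k\big(\mu_j(\Omega)-1\big)\ge\frac{2}{\pi N+2}\,\alpha_k(\Omega)^2,\qquad k=1,\dots,N.
\end{equation}
Estimates \eqref{kappa} and \eqref{stab} are sharp in the following sense. For every $N\ge2$, \eqref{kappa} fails if $\kappa_1$ is replaced by $c\kappa_1$ with $c>1$, and
\begin{equation}\label{best}
\lim_{s\to0^+}\ \inf\Big\{\frac{\mu_1(\Omega)-1}{\alpha(\Omega)^2}:\ \Omega\subset\R^N\text{ convex},\ 0<\alpha(\Omega)\le s\Big\}=\frac{\pi}{2(N-1)}.
\end{equation}
\end{theorem}

Nothing is assumed about the smoothness, the size or the position of $\Omega$. By \eqref{best}, the exponent $2$ in \eqref{stab} cannot be lowered, and the best constant is of order $1/N$.

The closest earlier results that we know of are due to Livshyts \cite{L} and to Herscovici, Livshyts, Rotem and Volberg \cite[Theorem 4.1]{HLRV}. They assume that $\Omega$ contains the ball of radius $r$ centered at the origin, and show that a function with deficit $\varepsilon$ in \eqref{old} is close to an affine function whose gradient $\theta$ satisfies $\int_{\partial\Omega}(\theta\cdot\nu)^2d\sigma\le CN\varepsilon/r$. This bound degenerates on thin domains, and it is along thin domains that we attain \eqref{best}.

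For uniformly log-concave measures, De Philippis and Figalli \cite{DPF} and Courtade and Fathi \cite{CF} proved that a nearly optimal Poincar\'e constant forces the measure to be close, in the Wasserstein distance $W_1$, to a product with a Gaussian factor. The estimate in \cite{CF} is dimension-free, but $W_1$ does not detect the shape of the cross-sections of a thin domain. Formula \eqref{best} shows that no dimension-free estimate holds for $\alpha$. Lower bounds for $\mu_1$ in terms of the covariance matrix, rather than of the boundary, are given by Klartag's improved Lichnerowicz inequality \cite{K23} and by the recent solution of the Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL}).

Our approach is to replace the facets of a polytope by steep convex potentials and to use the coordinates given by the moment map of the resulting measure. The analytic tools for doing so, Lemmas \ref{l-tensor} and \ref{l-dense} below, are not ours. They come from OpenAI's proof of the logarithmic Brunn-Minkowski inequality \cite{OAI} and from its extension to centered bodies by Liu, Sun and Xiong \cite{LSX}; since these are recent preprints, we include proofs. In those papers the lemmas are applied to functions orthogonal to the linear ones, whereas the near-extremals of \eqref{old} are almost linear. We reach them by subtracting a derivative of the potential, and this is what produces the matrix $A$. We also borrow from \cite{K23} the observation that the gradient of a first eigenfunction has a large mean. The passage from $A$ to $\alpha$ is made by slicing, and the exact constant in \eqref{best} comes from the log-concavity of the measure of the sections.

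\section{Proof of Theorem \ref{main}}

We say that a sequence of convex domains $\Omega_n$ invades $\Omega$ if $\Omega_n\subset\Omega_{n+1}$ and $\bigcup_n\Omega_n=\Omega$. Every convex domain is invaded by bounded polytopes, and also by bounded $C^\infty$ convex domains.

The proof has three steps. We first add a remainder to the Poincar\'e-Wirtinger inequality; this is Theorem \ref{t-pw}, which may be useful elsewhere. We then deduce \eqref{kappa}--\eqref{stabk}. In the last step we prove the sharpness statements.

\begin{theorem}\label{t-pw}
Let $\Omega\subset\R^N$ be a convex domain. For every $f\in H^1(\Omega,d\gamma_N)$ and every $\theta\in\R^N$,
\begin{equation}\label{pw}
\Var(f+A\theta\cdot x)\le\E|Df|^2+A\theta\cdot\theta .
\end{equation}
In particular,
\begin{equation}\label{pw2}
\Var f\le\E|Df|^2-A(I+A)^{-1}\,\E Df\cdot\E Df .
\end{equation}
\end{theorem}

Inequality \eqref{pw2} is \eqref{pw} applied to $f-A\theta\cdot x$ with $\theta=(I+A)^{-1}\E Df$.

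\medskip
\noindent\textbf{Step 1. The inequality with remainder.}
We begin with a smooth version of the problem. Let $V\in C^\infty(\R^N)$ satisfy $I\le D^2V\le CI$ for some $C$, and suppose that $e^{-V}dx$ is a probability measure with barycenter at the origin. Up to the end of the proof of Lemma \ref{l-smooth}, the symbols $\E$, $\Var$, $L^2$ and $\|\cdot\|$ refer to this measure. Subscripts on $V,\psi,u,v$ denote partial derivatives, and repeated coordinate indices are summed.

We use the following existence result, which is deduced in \cite[Lemma 3.1]{LSX} from \cite{BB,K14} (see also \cite{CEK}). \emph{There is $\Phi\in C^\infty(\R^N)$ with $0<D^2\Phi\le4I$ such that $D\Phi$ is a diffeomorphism of $\R^N$ and $\log\det D^2\Phi=V(D\Phi)-\Phi$.} The Legendre transform $\psi$ of $\Phi$ is then smooth and solves
\[
\log\det D^2\psi=-V+x\cdot D\psi-\psi .
\]
Set $\tau=(\tau^{ij})=(D^2\psi)^{-1}$, so that $0<\tau\le4I$, and
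\[
\delta_j=\partial_j-V_j,\qquad Lu=\tau^{ij}u_{ij}-x\cdot Du,\qquad \Gamma(u,v)=\tau^{ij}u_iv_j,\qquad\Gamma(u)=\Gamma(u,u).
\]
The operator $-\delta_j$ is the formal adjoint of $\partial_j$ in $L^2$, and $\partial_k\delta_j=\delta_j\partial_k-V_{jk}$. Since $\partial_k\tau^{ij}=-\tau^{ia}\psi_{abk}\tau^{bj}$, the expression $\tau^{kc}\partial_c\tau^{ij}$ is symmetric in $i,j,k$. Differentiating the equation for $\psi$ once and twice, we get
\begin{gather}
\delta_j\tau^{ij}=-x_i,\label{stein}\\
V_{ij}=\psi_{ij}-L\psi_{ij}+\tau^{ac}\tau^{bd}\psi_{abi}\psi_{cdj}.\label{second}
\end{gather}
Identity \eqref{stein}, which says that $\tau$ is a Stein kernel \cite{F}, gives $Lu=\delta_j(\tau^{ij}u_i)$. Hence $\E\, vLu=-\E\,\Gamma(u,v)$ when $u,v$ are smooth and one of them has compact support.

To each $u\in C_c^\infty(\R^N)$ we associate
\begin{equation}\label{fields}
M=\tau\,D^2u\,\tau,\qquad X^i=\delta_jM^{ij},\qquad g=-\delta_iX^i .
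\end{equation}
By \eqref{stein} and the symmetry noticed above,
\[
X^i=\tau^{ia}Lu_a+\tau^{ic}(\partial_c\tau^{ab})u_{ab}=\tau^{ic}\partial_c(Lu+u).
\]
Therefore
\begin{equation}\label{gradient}
X=\tau D(L+1)u,\qquad g=-L(L+1)u,
\end{equation}
and
\begin{equation}\label{bochner}
\E\tr\big((\tau D^2u)^2\big)=\E\, M^{ij}u_{ij}=-\E\, X\cdot Du=\E\big[Lu\,(L+1)u\big].
\end{equation}
For a function $g$ and a vector field $X$ in $L^2$ we put
\[
\mathcal Q(g,X)=\E g^2-\E\, V_{ij}X^iX^j\le\|g\|^2-\|X\|^2.
\]

\begin{lemma}[\cite{OAI,LSX}]\label{l-tensor}
The fields in \eqref{fields} satisfy
\[
0\le\E\tr\big(D^2V\,M\tau^{-1}M\big)\le\mathcal Q(g,X).
\]
\end{lemma}

\begin{proof}
Let $P=\tau D^2u$, that is $P^k_i=\tau^{ka}u_{ai}$. Let $G=PM=M\tau^{-1}M\ge0$ and $\mathcal T=\E\, V_{ij}G^{ij}\ge0$. Two integrations by parts give
\[
\mathcal Q(g,X)=\E\,\partial_jX^i\,\partial_iX^j=\E\tr\big((DX)^2\big).
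\]
With $v=(L+1)u$ we have $\partial_kX^i\,\tau^{kj}=\tau^{ic}v_{ck}\tau^{kj}+\tau^{jk}(\partial_k\tau^{ic})v_c$, which is symmetric in $i,j$. Thus $(DX+P)\tau$ is symmetric, so $DX+P$ has real eigenvalues and its square has nonnegative trace. Hence
\begin{equation}\label{t1}
\mathcal Q(g,X)\ge-2\,\E\,\partial_kX^i\,P^k_i-\E\tr(P^2).
\end{equation}
From $\partial_kX^i=\delta_j\partial_kM^{ij}-V_{jk}M^{ij}$ we obtain
\[
-\E\,\partial_kX^i\,P^k_i=\mathcal T+\E R_1,\qquad R_1=\partial_kM^{ij}\,\partial_jP^k_i .
\]
From \eqref{second} and $\psi_{ij}G^{ij}=\tr(P^2)$ we obtain
\[
\mathcal T=\E\tr(P^2)+\E R_2,\qquad R_2=\tau^{ab}\psi_{ija}\,\partial_bG^{ij}+\tau^{ac}\tau^{bd}\psi_{abi}\psi_{cdj}G^{ij}.
\]
So \eqref{t1} becomes $\mathcal Q(g,X)\ge\mathcal T+\E(2R_1+R_2)$, and it suffices to show that $2R_1+R_2\ge0$ at each point.

As expressions in $\psi$ and $u$, both $R_1$ and $R_2$ are invariant under linear changes of variables. We may thus assume that at the given point $\tau=I$ and $D^2u=\mathrm{diag}(\beta_1,\dots,\beta_N)$. Put $c_{ijk}=-\psi_{ijk}=\partial_k\tau^{ij}$. At that point, with no summation,
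\begin{gather*}
\partial_kM^{ij}=u_{ijk}+(\beta_i+\beta_j)c_{ijk},\qquad \partial_jP^k_i=u_{ijk}+\beta_ic_{ijk},\\
\partial_kG^{ij}=(\beta_i+\beta_j)u_{ijk}+(\beta_i^2+\beta_i\beta_j+\beta_j^2)c_{ijk}.
\end{gather*}
As $u_{ijk}$ and $c_{ijk}$ are symmetric,
\begin{align*}
R_1&=\sum_{i,j,k}\big[u_{ijk}^2+3\beta_ic_{ijk}u_{ijk}+(\beta_i^2+\beta_i\beta_j)c_{ijk}^2\big],\\
R_2&=-\sum_{i,j,k}\big[2\beta_ic_{ijk}u_{ijk}+(\beta_i^2+\beta_i\beta_j)c_{ijk}^2\big],
\end{align*}
and consequently
\[
2R_1+R_2=\sum_{i,j,k}\Big[2\Big(u_{ijk}+\frac{\beta_i+\beta_j+\beta_k}{3}\,c_{ijk}\Big)^2+\frac{(\beta_i-\beta_j)^2}{6}\,c_{ijk}^2\Big]\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[\cite{OAI,LSX}]\label{l-dense}
The closure in $L^2$ of $\{L(L+1)u:u\in C_c^\infty(\R^N)\}$ is the orthogonal complement of the affine functions.
\end{lemma}

\begin{proof}
The operator $L(L+1)$ is formally symmetric and annihilates affine functions. So we have to show that any $v\in L^2$ with $L(L+1)v=0$ in the sense of distributions is affine. Such a $v$ is smooth by elliptic regularity.

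For $R\ge1$ let $\eta(x)=\eta_0(x/R)$, where $\eta_0\in C_c^\infty(\R^N)$, $0\le\eta_0\le1$ and $\eta_0=1$ on the unit ball. Since $\tau$ is bounded,
\[
\Gamma(\eta)\le CR^{-2},\qquad |L\eta|\le C\chi_{\{|x|\ge R\}},
\]
with constants independent of $R$. Put $q=(L+1)v$. Testing $Lq=0$ with $\eta^6q$ gives
\begin{equation}\label{cacc}
\E\,\eta^6\Gamma(q)\le36\,\E\,\eta^4q^2\Gamma(\eta)\le CR^{-2}\|\eta^2q\|^2.
\end{equation}
As $|L(\eta^4)|\le C\eta^2$, it follows that
\[
\|\eta^2q\|^2=\E\, v(L+1)(\eta^4q)=\E\, v\big[\eta^4q+qL(\eta^4)+8\eta^3\Gamma(\eta,q)\big]\le C\|v\|\,\|\eta^2q\|.
\]
Letting $R\to\infty$ we see that $q\in L^2$, and then $q$ is constant by \eqref{cacc}.

Subtracting this constant from $v$, we may assume $Lv=-v$. Testing with $\eta^2v$ shows that $\E\,\Gamma(v)<\infty$. Hence $(L+1)(\eta v)=vL\eta+2\Gamma(\eta,v)\to0$ in $L^2$, and $L(\eta v)$ stays bounded in $L^2$. Now \eqref{bochner} with $u=\eta v$ gives $D^2v=0$.
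\end{proof}

We can now prove the smooth counterpart of \eqref{pw}.

\begin{lemma}\label{l-smooth}
Let $w^1,\dots,w^m$ be smooth convex functions on $\R^N$ with bounded Hessians. Let $e^{-V}dx$ be a probability measure with barycenter $b$ and $D^2V=I+\sum_lD^2w^l$. Let $a_1,\dots,a_m\in\R$ and $w=\sum_la_lw^l$. Then, for every $f\in C_c^\infty(\R^N)$,
\begin{equation}\label{smooth}
\Var\big(f+x\cdot\E Dw-w\big)\le\E|Df|^2+\Sigma,\qquad \Sigma=\sum_la_l^2\,\E\big[(x-b)\cdot Dw^l\big].
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under translations, so we take $b=0$. The measure has Gaussian tails, $\tau$ is bounded, and $DV$, $Dw^l$ grow at most linearly; this justifies the integrations by parts below. Put $H_l=D^2w^l\ge0$. By \eqref{stein}, $\Sigma=\sum_la_l^2\,\E\tr(\tau H_l)$.

Let first $g,X,M$ be as in \eqref{fields}. Then
\begin{equation}\label{weak}
\E\, gv=\E\, X\cdot Dv\qquad\text{for all smooth $v$ with }v,|Dv|\in L^2 .
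\end{equation}
In particular $\E\, gw=-\sum_la_l\,\E\tr(MH_l)$. The Cauchy-Schwarz inequality for the matrices $H_l^{1/2}\tau^{1/2}$ and $H_l^{1/2}M\tau^{-1/2}$ gives
\[
\big(\tr(MH_l)\big)^2\le\tr(\tau H_l)\,\tr(H_lM\tau^{-1}M).
\]
Since $\sum_lH_l\le D^2V$, a second application of Cauchy-Schwarz and Lemma \ref{l-tensor} yield
\begin{equation}\label{dual}
\mathcal Q(g,X)\ge0,\qquad(\E\, gw)^2\le \Sigma\,\mathcal Q(g,X).
\end{equation}
The pair $(g,X)$ depends linearly on $u$, and $\|X\|\le\|g\|$ because $\mathcal Q(g,X)\ge0$. By Lemma \ref{l-dense} and the continuity of $\mathcal Q$, for \emph{every} $g\in L^2$ orthogonal to the affine functions there is a field $X\in L^2$ satisfying \eqref{weak} and \eqref{dual}.

Now let $F$ be the function $f+x\cdot\E Dw-w$ minus its mean, and set
\[
z=\E\,xF,\qquad v=z\cdot DV,\qquad g=F-v.
\]
Integration by parts gives
\[
\E v=0,\quad \E\, xv=z,\quad \E\,vf=z\cdot\E Df,\quad\E\,vw=z\cdot\E Dw,\quad \E v^2=\E\, V_{ij}z_iz_j .
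\]
Thus $g$ is orthogonal to the affine functions; let $X$ be the corresponding field. By \eqref{weak}, $\E\, gv=\E\, V_{ij}X^iz_j$. Expanding the squares, we find
\begin{equation}\label{shift}
\mathcal Q(g,X)=\mathcal Q(g+v,X+z)\le\|F\|^2-\|X+z\|^2 .
\end{equation}
Moreover
\[
\E\, Ff=\E\,(X+z)\cdot Df,\qquad \E\, F(w-x\cdot\E Dw)=\E\, Fw-z\cdot\E Dw=\E\, gw .
\]
Subtracting these identities and using \eqref{dual} and \eqref{shift}, we conclude that
\begin{align*}
\|F\|^2&\le\|X+z\|\,\|Df\|+\Sigma^{1/2}\big(\|F\|^2-\|X+z\|^2\big)^{1/2}\\
&\le\|F\|\,\big(\|Df\|^2+\Sigma\big)^{1/2}.\qedhere
\end{align*}
\end{proof}

From now on $\E$ and $\Var$ have again the meaning given in Section 1.

\begin{lemma}\label{l-cont}
The matrix $A(\Omega)$ is finite, and
\begin{equation}\label{inth}
\int_{\partial\Omega}h\,d\sigma=N-\E|x-b|^2 .
\end{equation}
If $\Omega_n$ invades $\Omega$, then $A(\Omega_n)\to A(\Omega)$ and $\limsup_n\mu_j(\Omega_n)\le\mu_j(\Omega)$ for every $j$.
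\end{lemma}

\begin{proof}
Identity \eqref{inth} is the divergence theorem for the field $(x-b)\phi_N$, applied with a cut-off if $\Omega$ is unbounded. Since $h\ge\mathrm{dist}(b,\partial\Omega)>0$, it implies that $A$ is finite.

Let $\varrho(y)=\inf\{t>0:b+y/t\in\Omega\}$ be the gauge of $\Omega-b$. Parametrize $\partial\Omega$ by $x=b+y/\varrho(y)$, where $|y|=1$ and $\varrho(y)>0$. Almost everywhere we have $\nu/h=D\varrho(y)$ and $h\,d\Hm^{N-1}(x)=\varrho(y)^{-N}d\Hm^{N-1}(y)$. Hence
\[
\gamma_N(\Omega)A(\Omega)=\int_{\{|y|=1\}}D\varrho\otimes D\varrho\ \varrho^{-N}\phi_N\Big(b+\frac y\varrho\Big)\,d\Hm^{N-1}(y),
\]
where $\varrho^{-N}\phi_N(b+y/\varrho)$ is extended continuously by $0$ at $\varrho=0$.

The barycenters $b_n$ of $\Omega_n$ tend to $b$, so the gauges $\varrho_n$ of $\Omega_n-b_n$ tend to $\varrho$ pointwise. By convexity, $D\varrho_n\to D\varrho$ almost everywhere. For large $n$ the sets $\Omega_n-b_n$ contain a fixed ball about the origin, so the integrands are uniformly bounded. Dominated convergence gives $A(\Omega_n)\to A(\Omega)$. The last assertion follows by restricting to $\Omega_n$ any subspace $U$ admissible in \eqref{minmax}.
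\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pw}]
By Lemma \ref{l-cont}, inequality \eqref{pw} passes to the limit along invading sequences. So we may assume that $\Omega$ is a bounded polytope and, by density, that $f\in C_c^\infty(\R^N)$. Write
\[
\Omega=\{x:\ \nu_l\cdot x<t_l,\ l=1,\dots,m\},\qquad|\nu_l|=1,
\]
with one inequality for each facet. Let $\sigma_l$ be the $\sigma$-measure of the $l$-th facet and $h_l=t_l-\nu_l\cdot b$. Then $A=\sum_l\sigma_lh_l^{-1}\nu_l\otimes\nu_l$.

Fix a smooth convex function $\rho$ on $\R$, with $\rho''$ bounded, which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $\lambda>0$ put $w^l(x)=\rho(\lambda(\nu_l\cdot x-t_l))$, and let $\E_\lambda$ be the mean with respect to the probability measure proportional to $e^{-\sum_lw^l}d\gamma_N$. As $\lambda\to\infty$, we have $e^{-\sum_lw^l}\to\chi_\Omega$ and $(w^l)^2e^{-w^l}\to0$, boundedly and almost everywhere. Hence
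\[
b_\lambda:=\E_\lambda x\to b,\qquad \E_\lambda(w^l)^2\to0 .
\]
Let $\zeta$ be an affine function. The substitution $x=y+s\nu_l/\lambda$, with $\nu_l\cdot y=t_l$, gives
\[
\int_{\R^N}\zeta\,Dw^l\,e^{-\sum_iw^i}d\gamma_N
=\nu_l\int_0^\infty\rho'(s)e^{-\rho(s)}\int_{\{\nu_l\cdot y=t_l\}}\big(\zeta\phi_Ne^{-\sum_{i\ne l}w^i}\big)\Big(y+\frac{s\nu_l}\lambda\Big)\,dy\,ds .
\]
The inner integral is bounded uniformly in $s$ and $\lambda$, and it tends to the integral of $\zeta\phi_N$ over the $l$-th facet. Since $\int_0^\infty\rho'e^{-\rho}\,ds=1$, we obtain
\[
\E_\lambda Dw^l\to\sigma_l\nu_l,\qquad \E_\lambda\big[(x-b_\lambda)\cdot Dw^l\big]\to\sigma_lh_l .
\]
Apply Lemma \ref{l-smooth} with $a_l=\theta\cdot\nu_l/h_l$. Then $\E_\lambda w^2\to0$, $\E_\lambda Dw\to A\theta$ and $\Sigma\to A\theta\cdot\theta$, so that \eqref{smooth} becomes \eqref{pw} in the limit.
\end{proof}

\noindent\textbf{Step 2. The eigenvalue estimates.}
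We drop $\Omega$ from the notation. We claim that there is a unit vector $e$ such that
\begin{equation}\label{dir}
Ae\cdot e\le\mu_1(\mu_1-1),\qquad \Var(x\cdot e)\ge\mu_1^{-2},
\end{equation}
and that
\begin{equation}\label{muj}
\mu_j-1\ge\frac{\kappa_j}{1+\kappa_j},\qquad j=1,\dots,N.
\end{equation}
Recall that $\mu_1\ge1$, by \eqref{pw} with $\theta=0$. By Lemma \ref{l-cont} and the compactness of the unit sphere, it is enough to prove the claim when $\Omega$ is bounded and of class $C^\infty$.

Let $f\neq0$ be a finite linear combination of nonconstant eigenfunctions of \eqref{problem}; it is smooth up to the boundary. Set
\[
g=-\Delta f+x\cdot Df,\qquad z=\E Df,\qquad \mathcal D=\E|Df|^2,\qquad \mathcal R=\E g^2-\mathcal D .
\]
We have $\E g=0$ and $\E\, gv=\E\, Df\cdot Dv$ for smooth $v$. Choosing $v=f+Az\cdot x$ and using \eqref{pw} with $\theta=z$, we get
\[
(\mathcal D+Az\cdot z)^2=(\E\, gv)^2\le\E g^2\,\Var v\le\E g^2\,(\mathcal D+Az\cdot z),
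\]
that is,
\begin{equation}\label{e1}
Az\cdot z\le\mathcal R .
\end{equation}
On the other hand, the weighted Reilly formula for functions satisfying the Neumann condition reads
\[
\mathcal R=\E\sum_{i,j}(\partial_i\partial_jf)^2+\int_{\partial\Omega}\mathrm{II}(Df,Df)\,d\sigma,
\]
where the second fundamental form $\mathrm{II}$ is nonnegative by convexity. Applying the Poincar\'e-Wirtinger inequality to each $\partial_if$, as in \cite{K23}, we find
\begin{equation}\label{e2}
\mathcal D-|z|^2\le\mathcal R/\mu_1 .
\end{equation}

Let $f$ be an eigenfunction for $\mu_1$ with $\E f^2=1$. Then $\mathcal D=\mu_1$ and $\mathcal R=\mu_1(\mu_1-1)$, so \eqref{e2} gives $|z|\ge1$. For $e=z/|z|$, the first inequality in \eqref{dir} follows from \eqref{e1}. The second one follows from
\[
1\le|z|=\E\big[g\,(x\cdot e)\big]\le\mu_1\Var(x\cdot e)^{1/2}.
\]
Next choose $f\ne0$ in the span of the first $j$ nonconstant eigenfunctions, in such a way that $z$ is orthogonal to the first $j-1$ eigenvectors of $A$. Then $\mathcal R\le(\mu_j-1)\mathcal D$, and \eqref{e1}, \eqref{e2} give
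\[
\kappa_j\mathcal D\le\kappa_j|z|^2+\kappa_j\mathcal R\le(1+\kappa_j)\mathcal R\le(1+\kappa_j)(\mu_j-1)\mathcal D .
\]
This proves the claim. Estimate \eqref{kappa} is contained in \eqref{dir}.

We return to an arbitrary convex domain. Let $E$ be a $k$-dimensional subspace and $\Pi$ the orthogonal projection onto $E$. For $y\in E^\perp$ let $\Omega^y=\{x'\in E:x'+y\in\Omega\}$. The coarea formula on $\partial\Omega$ gives
\begin{equation}\label{coarea}
\frac1{\gamma_N(\Omega)}\int_{E^\perp}\Big(\int_{\partial(\Omega^y)}\phi_k\,d\Hm^{k-1}\Big)d\gamma_{N-k}(y)\le\int_{\partial\Omega}|\Pi\nu|\,d\sigma .
\end{equation}
By the Gaussian isoperimetric inequality and the concavity of its profile, the inner integral is at least $\sqrt{2/\pi}\,\min\{\gamma_k(\Omega^y),1-\gamma_k(\Omega^y)\}$. The integral of this minimum over $E^\perp$ is $\gamma_N(\Omega\triangle C)$, where
\[
C=E+\{y\in E^\perp:\gamma_k(\Omega^y)>1/2\}.
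\]
Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see \cite{BL}), so $C$ is a $k$-cylinder.

Let $E$ be spanned by the first $k$ eigenvectors of $A$, and let $K=\kappa_1+\dots+\kappa_k$. By Cauchy-Schwarz and \eqref{inth},
\[
\frac2\pi\,\alpha_k^2\le\int_{\partial\Omega}\frac{|\Pi\nu|^2}{h}\,d\sigma\int_{\partial\Omega}h\,d\sigma\le NK .
\]
Together with \eqref{muj} and $\alpha_k\le1$, this yields
\[
\sum_{j=1}^k(\mu_j-1)\ge\frac K{1+K}\ge\frac{2\alpha_k^2}{\pi N+2\alpha_k^2}\ge\frac{2\alpha_k^2}{\pi N+2}.
\]
Thus \eqref{stabk} and \eqref{stab} are proved.

\medskip
\noindent\textbf{Step 3. Sharpness.}
We first show that the limit in \eqref{best} is at least $\pi/(2(N-1))$. Along a sequence on which $\alpha\to0$ and the quotient in \eqref{best} is bounded, we have $\mu_1\to1$. So it suffices to prove that, for any sequence of convex domains in $\R^N$ with $\varepsilon:=\mu_1-1\to0^+$,
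\begin{equation}\label{goal}
\limsup\frac{\alpha}{\sqrt\varepsilon}\le\frac{\sqrt{N-1}}{t_0},\qquad t_0=\sqrt{\pi/2}.
\end{equation}
Fix $T>t_0$. The constants in the symbols $O(\cdot)$ below depend only on $N$ and $T$, and $\varepsilon$ is small. Let $e$ be as in \eqref{dir} and $p=\int_{\partial\Omega}|e\cdot\nu|\,d\sigma$. By Cauchy-Schwarz, \eqref{inth} and \eqref{dir},
\begin{equation}\label{p}
p^2\le\mu_1(\mu_1-1)(N-\mu_1^{-2})=(N-1)\varepsilon+O(\varepsilon^2).
\end{equation}
Consider the cross-sections $\omega_t=\{y\in e^\perp:te+y\in\Omega\}$ and the functions
\[
F(t)=\frac{\gamma_{N-1}(\omega_t)}{\gamma_N(\Omega)},\qquad
S(t)=\frac{\gamma_{N-1}(\omega_t\cap\omega_0)}{\gamma_N(\Omega)},\qquad
\Lambda(t)=\frac{\gamma_{N-1}(\omega_t\triangle\omega_0)}{\gamma_N(\Omega)} .
\]
The functions $F$ and $S$ are log-concave by Pr\'ekopa's theorem, $F\,d\gamma_1$ is the law of $x\cdot e$, and $\Lambda=F+F(0)-2S$. Comparing $\Omega$ with the cylinder $\R e+\omega_0$, we see that $\alpha\le\int\Lambda\,d\gamma_1$.

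Every open interval $J\subset\R$ satisfies
\[
\phi_1(t)\,|\chi_J(t)-\chi_J(0)|\le\sum_{s\in\partial J}\phi_1(s),\qquad
\int|t|\,|\chi_J(t)-\chi_J(0)|\,d\gamma_1\le\sum_{s\in\partial J}\phi_1(s).
\]
The first inequality holds because $\chi_J(t)\ne\chi_J(0)$ forces an endpoint of $J$ to lie between $0$ and $t$, and the second because $\int_s^\infty t\,d\gamma_1=\phi_1(s)$. We apply them to $J=\Omega^y$ and use \eqref{coarea} with $E=\R e$, obtaining
\begin{equation}\label{Lambda}
\Lambda(t)\le\frac p{\phi_1(t)},\qquad\int|t|\,\Lambda\,d\gamma_1\le p .
\end{equation}
In particular $\int\Lambda\,d\gamma_1=O(p)$. Now $|F-F(0)|\le\Lambda$, $|S-F(0)|\le\Lambda$ and $\int F\,d\gamma_1=1$. Therefore
\begin{equation}\label{near1}
F,\,S=1+O(\sqrt\varepsilon)\ \text{ on }[-T-1,T+1],\qquad \bar t:=\int tF\,d\gamma_1=O(\sqrt\varepsilon).
\end{equation}

We next show that $\log F$ is affine on $[-T,T]$ up to an error $O(\varepsilon)$. On the open interval $\{F>0\}$ write $\log F=\ell-W$, where $\ell$ is affine, $W\ge0$ is convex and $W(\bar t)=0$. The derivative of $(t-\bar t)F\phi_1$ is
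\[
\big[1+(t-\bar t)(\ell'-W'-t)\big]F\phi_1 ,
\]
and its integral over any compact subinterval containing $\bar t$ is nonnegative. Let the subinterval increase to $\{F>0\}$. Since $W\le(t-\bar t)W'$, we get from \eqref{dir}
\[
\int_{\{F>0\}}WF\,d\gamma_1\le1-\Var(x\cdot e)\le1-\mu_1^{-2}\le2\varepsilon .
\]
By \eqref{near1} and the monotonicity of $W$ on each side of $\bar t$, it follows that $W=O(\varepsilon)$ on $[-T,T]$.

On the same interval, \eqref{near1} gives $F=1+\log F+O(\varepsilon)$ and $S=1+\log S+O(\varepsilon)$. Recalling that $S(0)=F(0)$, we find
\[
\Lambda=Q+O(\varepsilon)\ \text{ on }[-T,T],\qquad Q(t)=\ell(t)-\ell(0)-2\log\frac{S(t)}{S(0)} .
\]
The function $Q$ is convex and $Q(0)=0$, so $Q(\pm t)/t$ is nondecreasing for $t\in(0,T]$. Hence
\[
\Big(1-\frac t{t_0}\Big)Q(\pm t)\le\Big(1-\frac t{t_0}\Big)\frac t{t_0}\,Q(\pm t_0),\qquad 0\le t\le T.
\]
Set $r(T)=\int_0^T(1-t/t_0)(t/t_0)\,d\gamma_1$. Since $\int_0^\infty t\,d\gamma_1=(2\pi)^{-1/2}$ and $\int_0^\infty t^2d\gamma_1=1/2$, our choice of $t_0$ makes $r(T)$ decrease to $0$ as $T\to\infty$. Using \eqref{Lambda}, and discarding the region $|t|>T$ where the integrand is nonpositive, we obtain
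\begin{align*}
\alpha-\frac p{t_0}&\le\int\Big(1-\frac{|t|}{t_0}\Big)\Lambda\,d\gamma_1\le\int_{-T}^T\Big(1-\frac{|t|}{t_0}\Big)Q\,d\gamma_1+O(\varepsilon)\\
&\le r(T)\big(Q(t_0)+Q(-t_0)\big)+O(\varepsilon)\le\frac{2r(T)}{\phi_1(t_0)}\,p+O(\varepsilon).
\end{align*}
Divide by $\sqrt\varepsilon$, use \eqref{p}, and let first $\varepsilon\to0$ and then $T\to\infty$. This proves \eqref{goal}.

It remains to exhibit asymptotically optimal domains. For $\delta,\eta>0$ consider the thin circular cone
\[
\Omega=\{(t,y)\in\R\times\R^{N-1}:\ |y|<\eta(1+\delta t)\}.
\]
Keep $\delta$ fixed and let $\eta\to0$. Then $\E|y|^2\to0$, and the law of $t$ converges, with all its moments, to the probability measure $\vartheta_\delta$ proportional to $(1+\delta t)_+^{N-1}d\gamma_1$. Let $m_\delta$ and $v_\delta$ be the mean and the variance of $\vartheta_\delta$. The binomial expansion gives, as $\delta\to0$,
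\begin{gather*}
m_\delta=(N-1)\delta+O(\delta^3),\qquad v_\delta=1-(N-1)\delta^2+O(\delta^4),\\
s_\delta:=\int\sign t\,d\vartheta_\delta=\sqrt{2/\pi}\,(N-1)\delta+O(\delta^3).
\end{gather*}
Using $t$ as a test function, we get
\begin{equation}\label{ex1}
\limsup_{\eta\to0}\mu_1\le1/v_\delta .
\end{equation}

The barycenter is $b=(\bar t,0)$ with $\bar t=\E t$, and on $\partial\Omega$
\[
\frac\nu h=\frac1{1+\delta\bar t}\Big(-\delta,\frac y{\eta|y|}\Big).
\]
By symmetry and \eqref{inth},
\[
A=\frac{N-\E|x-b|^2}{(1+\delta\bar t)^2}\ \mathrm{diag}\Big(\delta^2,\frac{\eta^{-2}}{N-1},\dots,\frac{\eta^{-2}}{N-1}\Big),
\]
so that
\begin{equation}\label{ex2}
\lim_{\eta\to0}\kappa_1=\frac{(N-v_\delta)\,\delta^2}{(1+\delta m_\delta)^2}.
\end{equation}

To bound $\alpha$ from below, let $C$ be a $1$-cylinder whose axis has unit direction $e$, and let $\zeta:\R\to[-1,1]$ satisfy $\int\zeta\,d\gamma_1=0$. Then $\int_C\zeta(x\cdot e)\,d\gamma_N=0$, whence
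\[
\frac{\gamma_N(\Omega\triangle C)}{\gamma_N(\Omega)}\ge|\E\,\zeta(x\cdot e)| .
\]
Take any sequence $\eta\to0$ and any cylinders $C_\eta$. Passing to a subsequence, their directions converge to some $e^*$. If the first component of $e^*$ is not zero, choose $\zeta=\sign$: the right-hand side tends to $s_\delta$. Otherwise choose $\zeta(s)=(\cos s-\exp(-1/2))/2$: the right-hand side tends to $\zeta(0)>0$, which exceeds $s_\delta$ for small $\delta$. Thus, for small $\delta$,
\begin{equation}\label{ex3}
\liminf_{\eta\to0}\alpha\ge s_\delta .
\end{equation}

By \eqref{ex1}--\eqref{ex3} we can choose $\eta=\eta(\delta)$ so that, as $\delta\to0$,
\begin{gather*}
\mu_1-1\le(1+o(1))(N-1)\delta^2,\qquad \kappa_1=(1+o(1))(N-1)\delta^2,\\
\alpha^2\ge(1+o(1))\frac2\pi(N-1)^2\delta^2 .
\end{gather*}
Along these cones $\mu_1(\mu_1-1)/\kappa_1\to1$, so the constant in \eqref{kappa} cannot be increased. Moreover $\alpha>0$, $\alpha\to0$ by \eqref{stab}, and
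\[
\limsup_{\delta\to0}\frac{\mu_1-1}{\alpha^2}\le\frac\pi{2(N-1)} .
\]
This completes the proof of \eqref{best} and of Theorem \ref{main}.\qed

\end{document}
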